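\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\DeclareMathOperator{\rk}{rank}

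\title[Balanced metrics of Hodge-Riemann type]{Balanced metrics of Hodge-Riemann type on compact non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact non-K\"ahler manifolds carrying balanced metrics of Hodge-Riemann type, in every complex dimension $n\ge4$. This solves an existence problem arising from the work of Chen and Wentworth on the non-abelian Hodge correspondence. We also prove that such metrics exist on every resolution of a compact K\"ahler space with finite center and exceptional set of codimension at least three. As a consequence, for $n\ge7$ they exist on manifolds that do not have the cohomology algebra of a K\"ahler manifold.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a class of Hermitian metrics introduced by Chen and Wentworth \cite{CW}. A Hermitian metric $\omega$ on a complex manifold of dimension $n$ is \textit{balanced of Hodge-Riemann type} if
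\begin{equation*}
\frac{\omega^{n-1}}{(n-1)!}=\omega_0\wedge\Omega,\qquad d\Omega=0,\qquad d(\omega_0\wedge\Omega)=0,
\end{equation*}
where $\omega_0$ is a positive $(1,1)$-form and $\Omega$ is a real $(n-2,n-2)$-form satisfying, at each point, the Hodge-Riemann bilinear relations on $2$-forms. The pointwise condition holds when $\Omega$ is a product of $n-2$ positive $(1,1)$-forms, and in that case one speaks of a \textit{multipolarization}.

On a compact manifold with such a metric, the Bogomolov inequality and the non-abelian Hodge correspondence hold, and for multipolarizations so does the Siu-Sampson theorem \cite[Corollary 3.4, Theorems 5.1 and 4.1]{CW}. The compact examples in \cite{CW} all live on K\"ahler manifolds, while \cite[Remark 5.2]{CW} points to non-K\"ahler manifolds as the place where the theory may give new information. This leads to the following problem, studied by Fino and Mainenti \cite{FM}.

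\begin{question}\label{question}
Is there a compact complex manifold that admits a balanced metric of Hodge-Riemann type, but no K\"ahler metric?
\end{question}

For $n\le 3$ the answer is negative, for trivial reasons (Remark \ref{lowdim}). Fino and Mainenti showed that these metrics force the manifold to be $(n-2)$-K\"ahler, and they ruled out invariant ones on non-K\"ahler nilmanifolds, holomorphically parallelizable manifolds and several classes of solvmanifolds. They also found a non-compact example, on the product of the Iwasawa manifold with $\C$. To our knowledge, this was the only non-K\"ahler example available. We answer Question \ref{question} in all the remaining dimensions.

\begin{maintheorem}
Let $n\ge4$.
\begin{enumerate}
\item\label{MT1} Every projective manifold of dimension $n$ has a smooth modification which is not K\"ahler and admits a multipolarization, hence a balanced metric of Hodge-Riemann type.
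\item\label{MT2} Let $X$ be a complex manifold of dimension $n$, and $\pi\colon X\to Y$ a modification of a compact K\"ahler space which is biholomorphic outside a finite subset of $Y$. If all fibers of $\pi$ have dimension at most $n-3$, then $X$ admits a balanced metric of Hodge-Riemann type.
\item\label{MT3} If $n\ge7$, there is a compact manifold of dimension $n$ with a balanced metric of Hodge-Riemann type, whose real cohomology algebra is not isomorphic to that of any compact K\"ahler manifold.
\end{enumerate}
\end{maintheorem}

By item \ref{MT1}, there are simply connected examples in each dimension $n\ge4$, and the fundamental group of any projective $n$-fold occurs. In item \ref{MT2} the fibers may be singular, and they need not have K\"ahler neighborhoods. All our compact examples are bimeromorphic to K\"ahler manifolds; we do not know whether this is forced by the existence of the metric.

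\smallskip
Our starting point is an idea of Lo Giudice and Mainenti \cite[Lemma 3.5]{LM}: the wedge product of a transverse form with a \textit{degenerate} semipositive $(1,1)$-form is transverse, provided the rank of the latter is large enough. They apply it to forms built from closed $(1,0)$-forms on Lie algebras. In bidegree $(n-2,n-2)$ the required rank is three. We show that the same threshold gives the Hodge-Riemann relations (Lemma \ref{degenerate}), and we take as degenerate factor the Levi form of a function, which can have three positive eigenvalues along a subvariety of codimension three.

Alessandrini and Bassanelli \cite{AB} studied $p$-K\"ahler structures on modifications by means of currents. Their method rests on the convexity of the cone of transverse forms. It is not available here, because a sum of Hodge-Riemann forms need not be Hodge-Riemann \cite[Remark 2.6]{CW}. Our forms are instead built so as to stay uniformly close to products of semipositive forms. The manifolds in item \ref{MT1} are higher-dimensional versions of Hironaka's threefold \cite[Appendix B]{Har}, and the cut-off used on them is modeled on the construction of balanced metrics by Fu, Li and Yau \cite{FLY}.

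\smallskip
Section \ref{secPrel} collects definitions and known facts. Section \ref{secLin} contains the linear algebra. In Section \ref{secRes} we prove a more general form of item \ref{MT2}, see Theorem \ref{resolutions}. The examples are given in Section \ref{secEx}, where items \ref{MT1} and \ref{MT3} appear as Theorems \ref{hironaka} and \ref{cohomology}.

\section{Preliminaries}\label{secPrel}

We first recall the Hodge-Riemann condition on a vector space, and then fix the setting for modifications.

Let $V$ be a complex vector space of dimension $n\ge3$, with a positive volume form $\vol$. Real $(1,1)$-forms are identified with Hermitian forms, and \textit{positive} always means positive definite. A real $(p,p)$-form is \textit{transverse} if it restricts to a positive volume form on each complex subspace of dimension $p$. A real $(n-2,n-2)$-form $\Omega$ defines a quadratic form $Q_\Omega$ on the real $(1,1)$-forms, by
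\begin{equation*}
Q_\Omega(F)\vol=F\wedge F\wedge\Omega .
\end{equation*}

\begin{definition}\label{defHR}
We call $\Omega$ a \textit{Hodge-Riemann form} if
\begin{enumerate}[(i)]
\item\label{HR20} $\sigma\wedge\bar\sigma\wedge\Omega>0$ for every non-zero $(2,0)$-form $\sigma$;
\item\label{HR11} $Q_\Omega$ has signature $(1,n^2-1)$.
\end{enumerate}
We call $(\Omega,\Phi)$ a \textit{Hodge-Riemann pair} if, in addition, $\Phi=\omega_0\wedge\Omega$ for a positive $(1,1)$-form $\omega_0$.
\end{definition}

By \ref{HR20}, $\Omega$ is transverse, so that $Q_\Omega(\omega_0)>0$ for every positive $\omega_0$. Thus \ref{HR11} says that $Q_\Omega$ is negative definite on $\{F: F\wedge\omega_0\wedge\Omega=0\}$, and we recover \cite[Definition 2.1]{CW} for $p+q=2$. Moreover $\Phi$ is transverse, so it equals $\omega^{n-1}/(n-1)!$ for a unique positive $\omega$, see \cite{Mic}.

\begin{remark}\label{open}
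If $\Omega$ is a Hodge-Riemann form, then $F\mapsto F\wedge\Omega$ is an isomorphism from $(1,1)$-forms to $(n-1,n-1)$-forms. Hence $\omega_0$ is determined by the pair $(\Omega,\Phi)$ and depends smoothly on it. In particular, Hodge-Riemann forms and Hodge-Riemann pairs are open sets. The latter is preserved when $\Omega$ and $\Phi$ are multiplied by two positive constants.
\end{remark}

\begin{theorem}[{\cite{Tim}}]\label{timorin}
A product of $n-2$ positive $(1,1)$-forms is a Hodge-Riemann form.
\end{theorem}

On a complex manifold, a \textit{closed Hodge-Riemann pair} is a pair of smooth closed forms which is a Hodge-Riemann pair at each point. By the discussion above, a manifold has a balanced metric of Hodge-Riemann type if and only if it has a closed Hodge-Riemann pair. We then call the manifold \textit{Hodge-Riemann balanced}.

\begin{remark}\label{lowdim}
For $n=3$, the form $\Omega$ of a closed Hodge-Riemann pair is a K\"ahler form. For $n=2$, every balanced metric is K\"ahler.
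\end{remark}

\subsection{Modifications of K\"ahler spaces}\label{setting}
We will often use the following closed forms.

\begin{notation}
Let $\psi$ be a smooth real function with Levi form $L=\ddb\psi$. For a smooth function $p$ of one variable, we set
\begin{equation*}
L_p\coloneqq p(\psi)\,L+p'(\psi)\,i\partial\psi\wedge\bar\partial\psi .
\end{equation*}
This form is closed, being equal to $\ddb(P\circ\psi)$ for a primitive $P$ of $p$. It is positive wherever $L>0$, $p>0$ and $p'\ge0$. Since $(\partial\psi\wedge\bar\partial\psi)^2=0$,
\begin{equation}\label{product}
L_p\wedge L_q=L_{pq}\wedge L .
\end{equation}
\end{notation}

Let $Y$ be a compact K\"ahler space. Its K\"ahler form $\omega_Y$ has local potentials that extend, in local embeddings, to smooth strictly plurisubharmonic functions. Let $\pi\colon X\to Y$ be a modification, with $X$ smooth, which is biholomorphic outside a finite set $S\subset Y$. The form $\alpha=\pi^*\omega_Y$ is smooth, closed and semipositive, and it is positive outside $\pi^{-1}(S)$.

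Fix $y\in S$ and a local embedding sending $y$ to the origin. After subtracting the pluriharmonic part of its second order Taylor polynomial, a potential of $\omega_Y$ is comparable to $|z|^2$. Therefore $E=\pi^{-1}(y)$ has arbitrarily small neighborhoods $U$ with a smooth proper function
\begin{equation}\label{potential}
\phi\colon U\to[0,b),\qquad \phi^{-1}(0)=E,\qquad \ddb\phi=\alpha .
\end{equation}
In accordance with the notation above, we write $\alpha_p=p(\phi)\alpha+p'(\phi)\,i\partial\phi\wedge\bar\partial\phi$.

The dimension of the fibers enters through the next result.

\begin{proposition}[{\cite[Theorems 1 and 2]{Dem90}}]\label{qconvex}
Let $E$ be a compact analytic subset of dimension $d$ in a complex manifold of dimension $n$. On some neighborhood of $E$ there is a smooth function whose Levi form has at least $n-d$ positive eigenvalues at each point.
\end{proposition}

\section{Hodge-Riemann forms with degenerate factors}\label{secLin}

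In this section we work on a vector space of dimension $n\ge4$. We prove that certain products of semipositive forms are Hodge-Riemann, and we derive a uniform version of this fact.

\smallskip
If $\gamma>0$ and $\tau\ge0$ has rank at least three, then $\tau\wedge\gamma^{n-3}$ is transverse by \cite[Lemma 3.5]{LM}. We need the stronger conclusion below, in which $\gamma$ may degenerate as well. Products of semipositive forms are treated in greater generality by Hu and Xiao \cite{HX}; we give a direct proof.

\begin{lemma}\label{degenerate}
Let $\gamma,\tau$ be semipositive $(1,1)$-forms with $\rk\gamma\ge n-1$, $\rk\tau\ge3$ and $\gamma+\tau>0$. Then $\Omega=\tau\wedge\gamma^{n-3}$ is a Hodge-Riemann form.
\end{lemma}

\begin{proof}
Diagonalizing the two forms simultaneously, we find a basis $\zeta^1,\dots,\zeta^n$ of $(1,0)$-forms such that, with $\theta_j=i\zeta^j\wedge\bar\zeta^j$,
\begin{equation*}
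\gamma=g\,\theta_1+\sum_{j\ge2}\theta_j,\qquad \tau=\sum_{j\ge1}t_j\theta_j,\qquad g\ge0,\quad t_1>0,\quad t_j\ge0 .
\end{equation*}
At least two of $t_2,\dots,t_n$ are positive. Set $T=t_2+\dots+t_n$. Up to the factor $(n-3)!$, the coefficient in $\Omega$ of $\prod_{l\ne j,k}\theta_l$ is $a_{jk}=a_{kj}$, where
\begin{equation*}
a_{1j}=T-t_j,\qquad a_{jk}=t_1+g\,(T-t_j-t_k),\qquad j,k\ge2,\ j\ne k .
\end{equation*}
All these numbers are positive, which gives condition \ref{HR20}. For $F=i\sum F_{jk}\zeta^j\wedge\bar\zeta^k$ real, $Q_\Omega(F)$ is a positive multiple of
$\sum_{j\ne k}a_{jk}(F_{jj}F_{kk}-|F_{jk}|^2)$.
So it remains to show that $q(x)=\sum_{j\ne k}a_{jk}x_jx_k$ has signature $(1,n-1)$ on $\R^n$.

Write $x=(x_1,x')$ and $s=\sum_{j\ge2}x_j$. Then
\begin{equation}\label{qsplit}
q(x)=2x_1\,\ell(x')+t_1\left(s^2-|x'|^2\right)+g\,q'(x'),
\end{equation}
where
\begin{equation*}
\ell(x')=Ts-\sum_{j\ge2}t_jx_j,\qquad q'(x')=\sum_{j,k\ge2,\ j\ne k}(T-t_j-t_k)\,x_jx_k .
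\end{equation*}
Suppose that $x'\ne0$ and $\ell(x')=0$. Then $s=\sum_{j\ge2}(t_j/T)x_j$. The vector $(t_j/T)_{j\ge2}$ has Euclidean norm smaller than $1$, because two of its entries are positive. Hence $s^2<|x'|^2$.

Next, $q'$ is the restriction to diagonal forms of the quadratic form of $(\sum_{j\ge2}t_j\theta_j)\wedge(\sum_{j\ge2}\theta_j)^{n-4}$, in dimension $n-1$. By Theorem \ref{timorin} and continuity, $q'$ has at most one positive eigenvalue. For $e=(1,\dots,1)$, the associated bilinear form satisfies $q'(e,\cdot)=(n-3)\ell$ and $q'(e,e)>0$. Thus $q'\le0$ on $\ker\ell$.

By \eqref{qsplit}, $q$ is negative definite on $W=\{x_1=0,\ \ell=0\}$, of dimension $n-2$. The plane $q$-orthogonal to $W$ contains the isotropic vector $(1,0,\dots,0)$, which is not in the kernel of $q$ since $\ell\ne0$. So this plane has signature $(1,1)$, and we are done.
\end{proof}

We write $|\cdot|_{\tilde\gamma}$ for the norm induced on forms by a positive $(1,1)$-form $\tilde\gamma$.

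\begin{corollary}\label{uniform}
There are $\delta_0,C_0>0$, depending only on $n$, with the following property. Let $\gamma>0$, and let $L$ be a real $(1,1)$-form whose eigenvalues with respect to $\gamma$ lie in $[-\delta_0,1]$, at least three of them being equal to $1$. Let $\nu\ge0$ have rank at most one, and set $\tilde\gamma=\gamma+\nu$. If $\Omega$ is real and
\begin{equation*}
\left|\Omega-(L+\nu)\wedge\gamma^{n-3}\right|_{\tilde\gamma}\le\delta_0,
\end{equation*}
then $\Omega$ is a Hodge-Riemann form, and $|F|_{\tilde\gamma}\le C_0|F\wedge\Omega|_{\tilde\gamma}$ for every $(1,1)$-form $F$.
\end{corollary}

\begin{proof}
We may take $\tilde\gamma$ to be the standard form on $\C^n$. Let $\mathcal K$ be the compact set of pairs $(\gamma,\tau)$ with
\begin{equation*}
0\le\gamma\le\tilde\gamma,\quad 0\le\tau\le\tilde\gamma,\quad \gamma+\tau\ge\tilde\gamma,\quad \rk(\tilde\gamma-\gamma)\le1,\quad \rk(\tilde\gamma-\tau)\le n-3 .
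\end{equation*}
Each such pair satisfies the hypotheses of Lemma \ref{degenerate}. By compactness and Remark \ref{open}, the conclusion holds, with a uniform $C_0$, for all $\Omega$ in a fixed neighborhood of $\{\tau\wedge\gamma^{n-3}:(\gamma,\tau)\in\mathcal K\}$.

Now let $L_+$ be the positive part of $L$ with respect to $\gamma$, and $\tau=L_++\nu$. The form $\tilde\gamma-\tau=\gamma-L_+$ is semipositive of rank at most $n-3$, so $(\gamma,\tau)\in\mathcal K$. Moreover $0\le L_+-L\le\delta_0\tilde\gamma$. Thus $\Omega$ lies in the above neighborhood, if $\delta_0$ is small enough.
\end{proof}

\section{Resolutions of K\"ahler spaces}\label{secRes}

We first construct closed Hodge-Riemann pairs from a function with three positive Levi eigenvalues. We then use them to fill in a degenerate K\"ahler form near the fibers of a modification. Throughout the section, $n\ge4$.

\subsection{The local construction}
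The choice of the auxiliary metric in the next proof is standard in the theory of $q$-convex spaces, see \cite[Chapter IX, \S3]{DemBook}.

\begin{lemma}\label{local}
Let $\psi$ be a smooth real function on a complex manifold of dimension $n$, and $L=\ddb\psi$. Let $K'\subset K$ be compact sets, such that $L$ has at least three positive eigenvalues on $K$, and $L>0$ on $K'$. Then there is a closed Hodge-Riemann pair $(\Omega,\Phi)$ on a neighborhood of $K$, which near $K'$ is given by
\begin{equation}\label{collar}
\Omega=L_p\wedge L^{n-3},\qquad \Phi=L_q\wedge\Omega,
\end{equation}
for some positive increasing functions $p,q$.
\end{lemma}

\begin{proof}
Let $\delta_0,C_0$ be as in Corollary \ref{uniform}. Choose $C_1$, depending only on $n$, such that $C_0|\nu\wedge\gamma^{n-2}|_{\tilde\gamma}\le C_1$ whenever $0\le\gamma\le\tilde\gamma$ and $0\le\nu\le\tilde\gamma$. Set
\begin{equation*}
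C=C_1+2,\qquad \eps=\frac1{2C},\qquad \delta=\min\{\delta_0,\eps\}.
\end{equation*}

Fix a Hermitian metric $\gamma_0$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $L$ with respect to it. There is $c>0$ with $\lambda_3>c$ on $K$ and $\lambda_n>c$ on $K'$. Take a smooth function $f\colon\R\to(0,\infty)$ such that $f(\lambda)=\lambda$ for $\lambda\ge c$, and $f(\lambda)\ge\max\{\lambda,-\lambda/\delta\}$ for all $\lambda$. Let $\gamma=f(L)$ be the smooth Hermitian metric obtained by functional calculus with respect to $\gamma_0$. The eigenvalues of $L$ with respect to $\gamma$ lie in $[-\delta,1]$, at least three of them equal $1$ on $K$, and $\gamma=L$ near $K'$.

For a large parameter $N$, put
\begin{equation*}
\nu=N\,i\partial\psi\wedge\bar\partial\psi,\qquad \tilde\gamma=\gamma+\nu .
\end{equation*}
From now on, norms and error terms are measured with $\tilde\gamma$, uniformly on $K$. We have $|\partial\psi|\le N^{-1/2}$. Since $\tilde\gamma\ge\gamma$, the norm of any form independent of $N$ stays bounded. Therefore, for fixed $m>0$ and $k\ge1$,
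\begin{equation}\label{expansion}
\begin{aligned}
\frac{e^{-mN\psi}}{mN}\,\ddb\big(e^{mN\psi}\gamma^k\big)
&=(L+m\nu)\wedge\gamma^k+i\partial\psi\wedge\bar\partial\gamma^k-i\bar\partial\psi\wedge\partial\gamma^k+\frac{\ddb\gamma^k}{mN}\\
&=(L+m\nu)\wedge\gamma^k+O(N^{-1/2}).
\end{aligned}
\end{equation}
Define the real closed forms
\begin{equation*}
\Omega=\frac1N\,\ddb\big(e^{N\psi}\gamma^{n-3}\big),\qquad
\Phi_1=\frac1{(1+\eps)N}\,\ddb\big(e^{(1+\eps)N\psi}\gamma^{n-2}\big).
\end{equation*}
By \eqref{expansion}, $\Omega'=e^{-N\psi}\Omega$ equals $(L+\nu)\wedge\gamma^{n-3}+O(N^{-1/2})$. So Corollary \ref{uniform} applies to $\Omega'$ for large $N$, and $\Omega$ is a Hodge-Riemann form on $K$. Again by \eqref{expansion},
\begin{equation*}
e^{-(1+\eps)N\psi}\,\Phi_1=\gamma\wedge\Omega'+\eps\,\nu\wedge\gamma^{n-2}+O(N^{-1/2}).
\end{equation*}
Hence $\Phi_1=e^{\eps N\psi}(\gamma+F)\wedge\Omega$, for a real $(1,1)$-form $F$ with $|F|\le C_1\eps+O(N^{-1/2})$. For large $N$, this gives
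\begin{equation}\label{Fbound}
F\ge-(C_1+1)\,\eps\,\tilde\gamma=-\left(\tfrac12-\eps\right)\tilde\gamma .
\end{equation}

The form $\gamma+F$ need not be positive, so we add a closed correction:
\begin{equation*}
\Phi=\Phi_1+\frac{C}{\eps N}\,\ddb\big(e^{\eps N\psi}\big)\wedge\Omega
=e^{\eps N\psi}\,(\gamma+CL+C\eps\,\nu+F)\wedge\Omega .
\end{equation*}
Since $CL\ge-\gamma/2$ and $C\eps=1/2$, we have $\gamma+CL+C\eps\nu\ge\tilde\gamma/2$. By \eqref{Fbound}, the form in parentheses is at least $\eps\tilde\gamma$. Thus $(\Omega,\Phi)$ is a closed Hodge-Riemann pair on $K$, and hence on a neighborhood of $K$.

Near $K'$ the metric $\gamma=L$ is closed, so there are no error terms in \eqref{expansion}. Using \eqref{product}, we obtain \eqref{collar} with $p(t)=e^{Nt}$ and $q(t)=(1+C)e^{\eps Nt}$.
\end{proof}

\begin{remark}
Let $M$ be any compact complex manifold of positive dimension, and $\mathbb B^3\subset\C^3$ the unit ball. Lemma \ref{local}, with $\psi=|z|^2$ and $K'=\emptyset$, shows that $M\times\mathbb B^3$ is Hodge-Riemann balanced.
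\end{remark}

\subsection{Filling in the fibers}
We return to the setting of Subsection \ref{setting}.

\begin{proposition}\label{filling}
Let $U$, $\phi$ and $E$ be as in \eqref{potential}, with $\dim E\le n-3$. Then $U$ has a closed Hodge-Riemann pair which equals $(\alpha^{n-2},\alpha^{n-1})$ outside a compact subset.
\end{proposition}

\begin{proof}
Fix $0<a<b$, and set $K=\{\phi\le a\}$ and $K'=\{a/2\le\phi\le a\}$. By Proposition \ref{qconvex} and a cut-off, there is a smooth function $\rho$, supported in $\{\phi<a/2\}$, whose Levi form has at least three positive eigenvalues on an open neighborhood $W$ of $E$. Let $\psi=\phi+t\rho$, with $t>0$. Since $\alpha\ge0$, the Levi form of $\psi$ has at least three positive eigenvalues on $W$. For small $t$, it is positive on the compact set $K\setminus W$. Moreover, $\psi=\phi$ near $K'$.

Lemma \ref{local} gives a closed Hodge-Riemann pair near $K$, which on $K'$ reads
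\begin{equation}\label{outer}
\left(\alpha_p\wedge\alpha^{n-3},\ \alpha_q\wedge\alpha_p\wedge\alpha^{n-3}\right).
\end{equation}
Modify $p$ and $q$ on $(a,b)$, keeping them smooth, positive and non-decreasing, so that they become constants $c_1$ and $c_2$ near $b$. On $\{\phi\ge a/2\}$ the forms $\alpha,\alpha_p,\alpha_q$ are closed and positive. By Theorem \ref{timorin}, formula \eqref{outer} extends the pair to all of $U$. Outside a compact set it equals $(c_1\alpha^{n-2},c_1c_2\,\alpha^{n-1})$, and we conclude by rescaling the two forms.
\end{proof}

We can now prove item \ref{MT2} of the Main Theorem, which is the case $\eta=0$ of the following statement.

\begin{theorem}\label{resolutions}
Let $X$ be a complex manifold of dimension $n\ge4$, and $\pi\colon X\to Y$ a modification of a compact K\"ahler space which is biholomorphic outside a finite set $S\subset Y$. Assume that $X$ has a smooth closed real $(1,1)$-form $\eta$ which is positive near each fiber of $\pi$ of dimension at least $n-2$. Then $X$ is Hodge-Riemann balanced.
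\end{theorem}

\begin{proof}
Let $E'$ be the union of the fibers over $S$ of dimension at most $n-3$. Choose disjoint neighborhoods of these fibers as in \eqref{potential}, and let $U$ be their union. By Proposition \ref{filling}, there are closed forms $\Omega,\Phi$ on $X$ which are a Hodge-Riemann pair on $U$, and which equal $\alpha^{n-2},\alpha^{n-1}$ outside a compact neighborhood $K\subset U$ of $E'$.

For small $\eps>0$, the closed form $\omega=\alpha+\eps\eta$ is positive on $X\setminus K$. Indeed, it is positive for all $\eps>0$ near the remaining fibers over $S$, and $\alpha>0$ on the rest of the closure of $X\setminus K$. The closed pair
\begin{equation*}
\left(\Omega+\omega^{n-2}-\alpha^{n-2},\ \Phi+\omega^{n-1}-\alpha^{n-1}\right)
\end{equation*}
equals $(\omega^{n-2},\omega^{n-1})$ on $X\setminus K$. On $K$ it converges uniformly to $(\Omega,\Phi)$ as $\eps\to0$. By Remark \ref{open}, it is a Hodge-Riemann pair on $X$ for small $\eps$.
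\end{proof}

\section{Compact non-K\"ahler examples}\label{secEx}

This section contains two families of examples. The first one exists in every dimension $n\ge4$ and carries multipolarizations. The second one is distinguished from K\"ahler manifolds by its cohomology.

\subsection{Hironaka's manifolds in higher dimension}
We follow Hironaka's construction, with one of the two curves replaced by a submanifold of codimension two. The projective counterpart of this configuration underlies Kawamata's example of a small contraction \cite{Kaw}.

Let $M$ be a connected projective manifold of dimension $n\ge4$, and $H$ a general hyperplane section. Let $B\subset H$ be a general quadric section, and $A\subset H$ the curve cut out by $n-2$ general hyperplanes. Then $A$ and $B$ are smooth and connected, and they meet transversally in $H$, in at least two points. Near each of these points there are coordinates $(x,y_1,\dots,y_{n-2},z)$ with
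\begin{equation*}
A=\{y=z=0\},\qquad B=\{x=z=0\}.
\end{equation*}
Let $Y$ be the blow-up of $M$ along $A\cup B$, whose ideal is locally $(z,xy_1,\dots,xy_{n-2})$. This is a projective variety. Over the coordinate chart, with homogeneous coordinates $[w_0:\dots:w_{n-2}]$, it is defined by
\begin{equation*}
\rk\begin{pmatrix}xw_0&w_1&\cdots&w_{n-2}\\ z&y_1&\cdots&y_{n-2}\end{pmatrix}\le1 .
\end{equation*}
The charts $w_j=1$, $j\ge1$, are smooth. The chart $w_0=1$ is an open subset of the cone $\cC$ of $2\times(n-1)$ matrices of rank at most one. Thus $Y$ has exactly one singular point over each point of $A\cap B$, and it is smooth elsewhere. The exceptional divisor of $Y\to M$ is Cartier, and it is the sum of two prime divisors $D_A$ and $D_B$, lying over $A$ and $B$. In $\cC$, the divisor $D_A$ is the locus where the second row vanishes.

Recording the line spanned by the columns, or by the rows, gives two small resolutions of $\cC$:
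\begin{equation*}
\cC^-=\OO_{\PP^1}(-1)^{\oplus(n-1)}\subset\cC\times\PP^1,\qquad
\cC^+=\OO_{\PP^{n-2}}(-1)^{\oplus2}\subset\cC\times\PP^{n-2}.
\end{equation*}
We keep the notation $D_A,D_B$ for strict transforms. In $\cC^-$ the divisor $D_A$ is a fiber over $\PP^1$, and in $\cC^+$ it is the first summand. Therefore
\begin{equation}\label{degrees}
\OO(D_A)|_{\cC^-}\text{ is the pullback of }\OO_{\PP^1}(1),\qquad
\OO(D_A)|_{\cC^+}\text{ is the pullback of }\OO_{\PP^{n-2}}(-1).
\end{equation}
Let $\pi\colon X\to Y$ be obtained by using $\cC^-$ at one singular point, and $\cC^+$ at all the others. Then $X$ is a compact complex manifold and a modification of $M$. We denote by $R\cong\PP^1$ the exceptional curve of $\cC^-$.

\begin{lemma}\label{nonKahler}
The manifold $X$ is not K\"ahler.
\end{lemma}

\begin{proof}
Let $l$ be a line in one of the exceptional fibers $\PP^{n-2}$. The complement of $D_A\cup D_B$ in $X$ is $M\setminus(A\cup B)$, which has the same second cohomology as $M$. So $H^2(X,\R)$ is spanned by the classes of $D_A$ and $D_B$, together with the pullbacks of classes on $M$. These pullbacks have degree zero on $R$ and on $l$. So does $D_A+D_B$, which comes from a Cartier divisor on $Y$. Finally, $D_A\cdot R=1$ and $D_A\cdot l=-1$ by \eqref{degrees}. Hence the effective cycle $R+l$ is zero in $H_2(X,\R)$, which is impossible on a K\"ahler manifold.
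\end{proof}

Since $R$ is a curve, the forms we need can be written down explicitly.

\begin{theorem}\label{hironaka}
The non-K\"ahler manifold $X$ admits a multipolarization. That is, there are positive $(1,1)$-forms $\omega_0,\dots,\omega_{n-2}$ on $X$ such that
\begin{equation*}
d(\omega_1\wedge\dots\wedge\omega_{n-2})=0,\qquad d(\omega_0\wedge\omega_1\wedge\dots\wedge\omega_{n-2})=0 .
\end{equation*}
In particular, $X$ is Hodge-Riemann balanced.
\end{theorem}

\begin{proof}
Let $\alpha$ be the pullback of a K\"ahler form on $Y$. By \eqref{degrees}, the line bundle $\OO(-D_A)$ has a first Chern form $\eta$ with the following properties. Near each exceptional $\PP^{n-2}$, it is the pullback of the Fubini-Study form. Near $R$, it equals $-\kappa$, where $\kappa$ is the pullback of the Fubini-Study form of $\PP^1$. Note that $\kappa^2=0$. As $\cC^\pm$ are embedded in products, for every $\eps>0$ the form $\alpha+\eps\eta$ is positive near each $\PP^{n-2}$, and $\alpha+\eps\kappa$ is positive near $R$.

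Choose $U\supset R$ and $\phi$ as in \eqref{potential}, with $\eta=-\kappa$ on $U$. Let $h$ be a smooth function on $[0,b)$, equal to $1$ near $0$ and to $-1$ near $b$. Define a smooth form on $X$ by
\begin{equation*}
\omega=\alpha+\eps\,h(\phi)\,\kappa\quad\text{on }U,\qquad \omega=\alpha+\eps\eta\quad\text{on }X\setminus U .
\end{equation*}
Since $\alpha>0$ away from the exceptional fibers, $\omega$ is positive for small $\eps$. It is closed outside the compact set $\Sigma=\operatorname{supp}h'(\phi)\subset U\setminus R$.

Put $\nu=i\partial\phi\wedge\bar\partial\phi$. For $k\ge2$, consider the form
\begin{equation}\label{Omegak}
\Omega_k=\omega^k+k\eps\,h'(\phi)\,\nu\wedge\kappa\wedge\omega^{k-2},
\end{equation}
whose second term is supported in $\Sigma$. Because $\kappa^2=0$, on $U$ we have
\begin{equation*}
\Omega_k=\alpha^k+k\eps\,\alpha_h\wedge\kappa\wedge\alpha^{k-2}.
\end{equation*}
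This is closed, and so $\Omega_k$ is closed on all of $X$.

Next we factor $\Omega_k$. Let $\chi$ be a smooth function with compact support in $U\setminus R$, equal to $1$ on $\Sigma$, and set
\begin{equation*}
\xi_k=\sqrt\eps\left(\chi\,\kappa-\frac k2\,h'(\phi)\,\nu\right).
\end{equation*}
From $\kappa^2=\nu^2=0$ we get $\xi_k^2=-k\eps\,h'(\phi)\,\nu\wedge\kappa$, so that \eqref{Omegak} becomes
\begin{equation}\label{factor}
\Omega_k=(\omega+\xi_k)\wedge(\omega-\xi_k)\wedge\omega^{k-2}.
\end{equation}
On the support of $\chi$, the forms $\omega\pm\xi_k$ converge uniformly to $\alpha>0$ as $\eps\to0$. Hence, for small $\eps$, the closed form $\Omega_{n-2}$ is a product of $n-2$ positive $(1,1)$-forms. It is here that we use $n\ge4$.

By Theorem \ref{timorin} and Remark \ref{open}, there is a unique smooth real $(1,1)$-form $\omega_0$ with $\omega_0\wedge\Omega_{n-2}=\Omega_{n-1}$. Outside $\Sigma$ it equals $\omega$. On $\Sigma$ it converges uniformly to $\alpha$ as $\eps\to0$. Thus $\omega_0>0$ for small $\eps$, which completes the proof.
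\end{proof}

A modification between manifolds preserves the fundamental group, so $\pi_1(X)\cong\pi_1(M)$. Taking $M=\PP^n$, and recalling Remark \ref{lowdim}, we obtain the following.

\begin{corollary}
Compact non-K\"ahler Hodge-Riemann balanced manifolds of dimension $n$ exist if and only if $n\ge4$. In each such dimension there are simply connected ones.
\end{corollary}

\begin{remark}
By \eqref{factor}, $X$ is $p$-K\"ahler for every $p\ge2$. Moreover $\Omega_{n-2}$ is strongly positive, so the Siu-Sampson theorem of \cite{CW} applies to $X$, along with the non-abelian Hodge correspondence.
\end{remark}

\subsection{Examples with non-K\"ahler cohomology}
We conclude by showing that the Hodge-Riemann relations in degree two do not imply the hard Lefschetz property in higher degree. The idea is to use monodromy to prevent the classes of the exceptional set from extending to the whole manifold.

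\begin{theorem}\label{cohomology}
For every $n\ge7$ there are a compact Hodge-Riemann balanced manifold $X$ of dimension $n$ and a non-zero class $e\in H^6(X,\R)$, such that $e\cdot\beta^{n-6}=0$ for all $\beta\in H^2(X,\R)$. In particular, $H^*(X,\R)$ is not isomorphic to the cohomology algebra of a compact K\"ahler manifold.
\end{theorem}

\begin{proof}
Let $m=n-7$ and $D=\PP^2\times\PP^2\times\PP^2\times\PP^m$, with hyperplane classes $h_1,h_2,h_3,h$. Here $h=0$ if $m=0$. Let $\cC$ be the affine cone over the Segre embedding of $D$, and $\overline\cC$ the projective cone. They have dimension $n$ and are smooth outside the vertex $v$. The cone $\cC$ has a resolution $\widetilde\cC$, which is the total space of
\begin{equation*}
\OO(-1,-1,-1)^{\oplus3}\longrightarrow E=\PP^2\times\PP^2\times\PP^m ,
\end{equation*}
with exceptional set the zero section $E$, of codimension three.

The punctured cone $\cC^*=\cC\setminus\{v\}$ is a $\C^*$-bundle over $D$, so the Gysin sequence gives
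\begin{equation*}
H^2(\cC^*,\R)=H^2(D,\R)/\langle h_1+h_2+h_3+h\rangle .
\end{equation*}
Thus the restriction $H^2(E,\R)=H^2(\widetilde\cC,\R)\to H^2(\cC^*,\R)$ is an isomorphism. The group $\Z_3$ acts on $\overline\cC$ by permuting the three copies of $\PP^2$ cyclically. Its invariants in $H^2(\cC^*,\R)$ are the multiples of $h$.

Let $\Z_3$ act on an elliptic curve $T$ by translations of order three, and set $W=(\overline\cC\times T)/\Z_3$. This is a projective variety of dimension $n+1$. It is a locally trivial bundle over $T/\Z_3$ with fiber $\overline\cC$, and its singular locus is the curve $\Gamma$ formed by the vertices. Let $Y$ be a general hyperplane section of $W$. By Bertini's theorem, $Y$ is irreducible and smooth outside $\Gamma$, and the hyperplane meets $\Gamma$ transversally in a non-empty finite set. By the implicit function theorem, near each of these points $Y$ is the graph of a holomorphic map from a neighborhood of $v$ in $\cC$ to $T$. In particular, it is locally isomorphic to $(\cC,v)$. Let $X\to Y$ be the resolution that uses $\widetilde\cC$ at every singular point. By Theorem \ref{resolutions}, $X$ is Hodge-Riemann balanced.

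Fix one exceptional fiber $j\colon E\hookrightarrow X$. We claim that
\begin{equation}\label{restriction}
j^*H^2(X,\R)\subset\R h .
\end{equation}
Let $\beta\in H^2(X,\R)$. By the Lefschetz hyperplane theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}, the restriction of $\beta$ to $Y\setminus\Gamma$ extends to a class $\beta'$ on $W\setminus\Gamma$. The pullback of $\beta'$ to $\cC^*\times T$ is $\Z_3$-invariant, and its restriction to $\cC^*\times\{t\}$ does not depend on $t$. This restriction is therefore an invariant class in $H^2(\cC^*,\R)$, that is, a multiple of $h$. The graph describing $Y$ near the singular point is homotopic to a constant graph. So $\beta$ restricts to a multiple of $h$ on a punctured neighborhood of $E$, and \eqref{restriction} follows.

Let $e=j_*(1)\in H^6(X,\R)$ be the class of $E$. It is non-zero, because $j^*e$ is the top Chern class of the normal bundle,
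\begin{equation*}
j^*e=-(h_1+h_2+h)^3\ne0 .
\end{equation*}
On the other hand, $n-6=m+1$ and $h^{m+1}=0$. By \eqref{restriction},
\begin{equation*}
e\cdot\beta^{n-6}=j_*\big((j^*\beta)^{m+1}\big)=0\qquad\text{for all }\beta\in H^2(X,\R).
\end{equation*}
A compact K\"ahler manifold with the same cohomology algebra would have dimension $n$. By the hard Lefschetz theorem, the $(n-6)$-th power of its K\"ahler class would act injectively on $H^6$, a contradiction.
\end{proof}

\end{document}
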